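\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\GRA}{\mathrm{GRA}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\sint}{\mathbin{\dot{\cap}}}
\newcommand{\comp}{\mathbin{;}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the complexity classification\\ for general relation algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
General relation algebra (GRA) presents first-order logic by means of seven operators. Jaakkola and Kuusisto determined the complexity of satisfiability when any one of six of these operators is dropped. We give a shorter proof of their classification, with new arguments for its two substantial cases. Without the identification operator, satisfiability comes down to a test on pairs of quantifier prefixes, and the required model is built from even and odd numbers. This replaces Herbrand sentences, equality elimination and unification. Without swap and equality, two short terms express the word problem for semigroups. This replaces the grid axioms and the tiling problem.
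\end{abstract}

\section{Introduction}

Since first-order logic $\FO$ is undecidable, it is natural to ask which of its features cause the undecidability. The classical answer sorts sentences by quantifier prefix and vocabulary \cite{BGG}. Another approach is to build all definable relations from finitely many operations, as Quine did \cite{Quine}, and then to withdraw the operations one at a time.

Jaakkola and Kuusisto \cite{JK,JKconf} took the second approach. Their \emph{general relation algebra} $\GRA$ has the operators $e$ (equality), $p$ (cyclic permutation), $s$ (swap), $I$ (identification), $\neg$ (complementation), $J$ (join) and $\exists$ (projection). We write $\GRA(f_1,\dots,f_k)$ for the system with only the listed operators, and $\GRA\setminus f$ for the system with all operators but $f$. Their main results on $\GRA$ can be collected into one statement.

\begin{theorem}[Jaakkola and Kuusisto]\label{main}
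The algebra $\GRA$ has the same expressive power as $\FO$, and its subsystems behave as follows.
\begin{enumerate}
\item All terms of $\GRA\setminus\neg$ are satisfiable.
\item Satisfiability for $\GRA\setminus\exists$ is \textsc{NP}-complete, and it is \textsc{NP}-hard already for $\GRA(I,\neg,J)$.
\item The satisfiable terms of $\GRA\setminus J$ form a regular language.
\item Satisfiability for $\GRA\setminus I$ is \textsc{NP}-complete, and it is \textsc{NP}-hard already for $\GRA(\neg,J,\exists)$.
\item Satisfiability is $\Pi^0_1$-complete for $\GRA(p,I,\neg,J,\exists)$ and for every subsystem containing it, in particular for $\GRA\setminus e$ and $\GRA\setminus s$.
\end{enumerate}
\end{theorem}

\noindent
\textbf{Our contributions.}
We prove all of Theorem \ref{main}. The only outside results used are the \textsc{NP}-completeness of propositional satisfiability \cite{Cook}, the recursive enumerability of first-order validity, and the Post--Markov theorem on the word problem. The proof differs from that of \cite{JK} as follows.
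\begin{enumerate}
\item For item 4, the proof in \cite{JK} passes through an auxiliary fragment of $\FO$ to Herbrand sentences with equality. It removes equality by a case analysis and then invokes the polynomial-time algorithm of \cite[Theorem 8.2.6]{BGG}, which rests on Skolemization and unification. We observe that without $I$ \emph{no atom repeats a variable}. Equality then becomes trivial, and one elementary lemma (Lemma \ref{keylemma}) does the rest. The larger fragments are not needed.
\item For item 5, the proof in \cite{JK} axiomatizes grids, with extra inverse relations to compensate for the missing swap, and then encodes tilings. We observe that the algebra defines \emph{composition and inclusion of binary relations}. The word problem can then be written down directly.
\item For the equivalence with $\FO$ and items 1--3, the ideas are those of \cite{JK}. We shorten the arguments by deriving them from one table of rules and from the behaviour of one-element models.
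\end{enumerate}
An appendix, not needed for Theorem \ref{main}, also shortens the proof of the characterization of the guarded fragment in \cite{JK}. We do not treat the other algebras studied there.

\medskip
\noindent
\textbf{Further notes on related work.}
The elimination of variables in Section \ref{secFO} goes back to Quine \cite{Quine}. It is known that a conjunction of quantified literals is consistent once every two of them are; see \cite{BGG} and, for a treatment without Skolemization, Lampert \cite{Lampert}. Mogavero and Perelli \cite{MP} compare quantifier prefixes through dependence graphs in their work on binding forms.

The work closest to Lemma \ref{keylemma} is Wang's test \cite{Wang} for whether one prefix implies another over the same matrix. The two obstructions in that test correspond to the cases $x=y$ and $x\neq y$ of Definition \ref{compatible}, and its right-to-left scan corresponds to our induction. Wang justifies the obstructions by appealing to the completeness of three quantifier rules. We instead construct an explicit model, which serves any number of literals at once.

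Composition and inclusion belong to Tarski's calculus of relations \cite{Tarski}. Deriving undecidability for algebras of relations from semigroup word problems is an established method; see, for example, Maddux \cite{Maddux}. Our only addition in Section \ref{secUndec} is that the method needs neither $e$ nor $s$.

\section{Preliminaries}

Vocabularies are relational, with symbols of any arity $k\geq 0$, and domains are nonempty. Every relation comes with its arity, so empty relations of different arities are distinct. The \textbf{full} and the \textbf{empty} $k$-ary relation over a domain are denoted by $\top_k$ and $\bot_k$. We regard $\top_0$ and $\bot_0$ as the two truth values.

The variables of $\FO$ are $v_1,v_2,\dots$, and $\bar x,\bar y,\bar z$ stand for finite lists of variables, possibly empty. A formula with $k$ free variables \textbf{defines} a $k$-ary relation in each model, the coordinates being ordered by the indices of the variables. We take $\neg,\wedge,\exists$ as primitive and use $\vee,\forall$ as abbreviations. In complexity bounds, a $k$-ary relation symbol has length at least $k$, just as an atom built from it does.

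\section{An algebra for first-order logic}\label{secFO}

The \textbf{terms} of $\GRA$ are built from relation symbols and the constant $e$, which denotes a binary relation, by the unary operators $p,s,I,\neg,\exists$ and the binary operator $J$. For a $k$-ary term $\cT$ and a list $\bar x$ of $k$ variables, repetitions allowed, the following rules give an $\FO$-formula $\cT[\bar x]$. They also determine the arity of each term.
\begin{align*}
R[\bar x] &:= R(\bar x), & e[x,y] &:= (x=y),\\
(p\cT)[y,\bar x] &:= \cT[\bar x,y], & (s\cT)[\bar x,y,z] &:= \cT[\bar x,z,y],\\
(I\cT)[\bar x,y] &:= \cT[\bar x,y,y], & (\neg\cT)[\bar x] &:= \neg\,\cT[\bar x],\\
J(\cT,\cS)[\bar x,\bar y] &:= \cT[\bar x]\wedge\cS[\bar y], & (\exists\cT)[\bar x] &:= \exists y\,\cT[\bar x,y]\quad(y\text{ fresh}).
\end{align*}
The operators $p,s,I$ have no effect on terms of arity below $2$, and $\exists$ has no effect on terms of arity $0$. The formula $\cT[\bar x]$ is computable in polynomial time, and its free variables are exactly those in $\bar x$.

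The \textbf{value} $\cT^{\fA}$ of $\cT$ in a model $\fA$ is the relation defined by $\cT[v_1,\dots,v_k]$. This is the semantics of \cite{JK}, written with formulas. A term is \textbf{satisfiable} if its value is nonempty in some model. A term and a formula are \textbf{equivalent} if they define the same relation in every model.

\begin{lemma}\label{subst}
Let $\bar y$ list the variables of $\bar x$ without repetition, in any order. For every formula $\cT[\bar x]$, some sequence of applications of $p,s,I$ turns $\cT$ into a term $\cT'$ with $\cT'[\bar y]=\cT[\bar x]$.
\end{lemma}

\begin{proof}
Conjugating $s$ by powers of $p$ gives all adjacent transpositions, so $p$ and $s$ can reorder the list at will. As long as the list has a repeated variable, move two of its occurrences to the end and merge them with $I$. Finally reorder the list into $\bar y$.
\end{proof}

\begin{theorem}\label{FOthm}
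Every term of $\GRA$ has an equivalent $\FO$-formula, and conversely.
\end{theorem}

\begin{proof}
The rules above translate terms into formulas. For the converse, delete vacuous quantifiers from the given formula. We show by induction that it then has the form $\cT[\bar x]$, up to the names of bound variables. The cases of atoms, negation and conjunction are the rules for $R$, $e$, $\neg$ and $J$. For $\exists y\,\varphi$, use Lemma \ref{subst} to write $\varphi$ as $\cT[\bar x,y]$ with $y$ not in $\bar x$, and take $(\exists\cT)[\bar x]$. A last use of Lemma \ref{subst} lists the free variables once each and in increasing order.
\end{proof}

\section{Decidable fragments of GRA}

We remove $\neg$, $\exists$, $J$ and $I$ in turn. Over a \emph{one-element domain} every relation is either full or empty. The operators $p,s,I,\exists$ preserve this status, $\neg$ reverses it, and $J$ acts on it as conjunction.

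\begin{proposition}\label{noneg}
All terms of $\GRA\setminus\neg$ are satisfiable.
\end{proposition}

\begin{proof}
In the one-element model where all relation symbols are full, every such term is full.
\end{proof}

\begin{proposition}\label{noexists}
Satisfiability is in \textsc{NP} for $\GRA\setminus\exists$ and \textsc{NP}-hard for $\GRA(I,\neg,J)$.
\end{proposition}

\begin{proof}
Here $\cT[v_1,\dots,v_k]$ is quantifier-free. Guess values in $\{0,\dots,k\}$ for the variables and truth values for the distinct relational atoms that result, and evaluate the formula. For hardness, translate a propositional formula by replacing its variables with unary symbols and its conjunctions with $IJ(\cdot,\cdot)$, which intersects unary relations.
\end{proof}

A term without $J$, written without brackets, is a word of unary operators followed by $e$ or by a relation symbol.

\begin{proposition}\label{nojoin}
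The satisfiable terms of $\GRA\setminus J$ form a regular language.
\end{proposition}

\begin{proof}
Over a one-element domain, the term is full or empty according to the status of its last symbol and the parity of its number of negations. If the last symbol is a relation symbol, we can choose its status so that the term is full. If it is $e$, the term is full exactly when the parity is even.

Over larger domains, the unary operators map the six relations $=$, $\neq$, $\top_1$, $\bot_1$, $\top_0$, $\bot_0$ among themselves, in a way that does not depend on the domain. So a finite automaton reading leftwards from $e$ can track both the parity and the value over larger domains, and thereby decide satisfiability. Regular languages are closed under reversal.
\end{proof}

We now come to $\GRA\setminus I$. A \textbf{prefix} over a set of variables is a string of quantifiers that binds each of them exactly once. A \textbf{quantified literal} is a sentence of one of the forms
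\[
\pi\,R(v_1,\dots,v_k)\quad(\text{positive}),\qquad \pi\,\neg R(v_1,\dots,v_k)\quad(\text{negative}),
\]
where $\pi$ is a prefix over $\{v_1,\dots,v_k\}$ and $R$ is a relation symbol or equality.

\begin{lemma}\label{normalform}
From a term $\cT$ of $\GRA\setminus I$ one can compute in polynomial time a combination $\varphi$ of quantified literals, using only $\wedge$ and $\vee$, such that $\fA\models\varphi$ exactly when $\cT^{\fA}$ is nonempty.
\end{lemma}

\begin{proof}
Start from the sentence $\exists\bar x\,\cT[\bar x]$, where $\bar x$ has no repetitions. Only the rule for $I$ can introduce a repetition into a list. Hence no atom repeats a variable, and the two sides of a conjunction never share a free variable.

Push the negations down to the atoms. Then push the quantifiers down, innermost first. At each $\wedge$ or $\vee$ the quantified variable is free on one side only, so the quantifier moves to that side without being copied. In the end all quantifiers stand in front of literals, and it remains to rename the bound variables.
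\end{proof}

For a prefix $\pi$, write $x\leq_\pi y$ if $\pi$ binds $x$ no later than $y$.

\begin{definition}\label{compatible}
Two prefixes $\pi,\rho$ over the same variables are \textbf{compatible} if there are variables $x,y$, possibly the same, such that $x$ is existential in $\pi$, $y$ is existential in $\rho$, and
\[
y\leq_\pi x,\qquad x\leq_\rho y.
\]
\end{definition}

For example, $\forall x\exists y$ is compatible with $\forall y\exists x$ but not with $\exists x\forall y$.

\begin{lemma}\label{keylemma}
For a set $\Phi$ of quantified literals without equality, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi$ has a model.
\item[(b)] Whenever $\pi\,R(\bar v)$ and $\rho\,\neg R(\bar v)$ both belong to $\Phi$, the prefixes $\pi$ and $\rho$ are compatible.
\item[(c)] $\Phi$ has a model with domain $\mathbb{N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (c) implies (a).

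\smallskip
\emph{(a) implies (b).} Let $\pi,\rho$ be prefixes over the same variables, and let $\theta$ be any formula such that $\pi\theta$ and $\rho\neg\theta$ are sentences true in one model. We show by induction on the number of variables that $\pi$ and $\rho$ are compatible. They cannot be empty, since $\theta$ and $\neg\theta$ are not both true. If both end in an existential quantifier, their last variables witness compatibility.

Otherwise we may assume by symmetry that $\pi=\pi'\,\forall z$. Let $\rho'$ be $\rho$ without the quantifier on $z$. The sentence $\rho\neg\theta$ implies $\rho'\,\exists z\,\neg\theta$: weaken the quantifier on $z$ to $\exists$ and move it to the end, using the fact that $\exists z\,Qu\,\chi$ implies $Qu\,\exists z\,\chi$ for either quantifier $Q$. Thus $\pi'(\forall z\,\theta)$ and $\rho'\neg(\forall z\,\theta)$ are both true. By induction $\pi'$ and $\rho'$ are compatible, and the same witnesses work for $\pi$ and $\rho$.

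\smallskip
\emph{(b) implies (c).} Let $\lambda\in\Phi$ have the prefix $\pi$ and a $k$-ary symbol. Let $S_\lambda$ consist of those $(a_1,\dots,a_k)\in\mathbb{N}^k$ which satisfy, for every existential variable $v_i$ of $\pi$, the two conditions
\begin{itemize}
\item $a_i\geq a_j$ whenever $v_j\leq_\pi v_i$;
\item $a_i$ is even if $\lambda$ is positive, and odd if $\lambda$ is negative.
\end{itemize}
Then $\pi\,S_\lambda(v_1,\dots,v_k)$ holds over $\mathbb{N}$, because each existential variable can be given a sufficiently large value of the required parity.

Let $\lambda\in\Phi$ be positive and $\mu\in\Phi$ negative, with the same symbol, and let $v_i,v_j$ witness the compatibility of their prefixes. A tuple in $S_\lambda\cap S_\mu$ would satisfy $a_j\leq a_i\leq a_j$ with $a_i$ even and $a_j$ odd. So $S_\lambda$ and $S_\mu$ are disjoint.

Interpret each symbol $R$ as the union of the sets $S_\lambda$ for the positive $\lambda\in\Phi$ with symbol $R$. This relation includes all those sets and is disjoint from $S_\mu$ for every negative $\mu\in\Phi$ with symbol $R$. Hence all sentences of $\Phi$ are true.
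\end{proof}

\begin{theorem}\label{noI}
Satisfiability is in \textsc{NP} for $\GRA\setminus I$ and \textsc{NP}-hard for $\GRA(\neg,J,\exists)$.
\end{theorem}

\begin{proof}
To test for a one-element model, guess the status of each relation symbol and evaluate the term.

To test for a model with at least two elements, compute the sentence $\varphi$ of Lemma \ref{normalform}. In all such models, a quantified literal with the atom $v_1=v_2$, negated or not, is true exactly when its last quantifier is existential. Replace these quantified literals by their truth values. Guess a set $\Phi$ of the remaining ones. Accept if $\Phi$ satisfies condition (b) of Lemma \ref{keylemma} and $\varphi$ evaluates to true when the members of $\Phi$ are taken to be true and the others false. This takes polynomial time.

If $\varphi$ has a model with at least two elements, the quantified literals true in it provide an accepting guess. Conversely, an accepted $\Phi$ has a model with domain $\mathbb{N}$. This is a model of $\varphi$, since $\wedge$ and $\vee$ are monotone.

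For hardness, translate a propositional formula by replacing its variables with terms $\exists P_i$, where the $P_i$ are distinct unary symbols, and its conjunctions with $J$.
\end{proof}

\section{Undecidable fragments of GRA}\label{secUndec}

An instance of the \textbf{word problem} consists of a finite alphabet $\Sigma$ and pairs $(u_1,u_1'),\dots,(u_n,u_n')$ and $(w,w')$ of nonempty words over $\Sigma$. It asks whether $w\sim w'$, where $\sim$ is the least congruence on $\Sigma^*$ such that $u_i\sim u_i'$ for all $i$. By the theorem of Post \cite{Post} and Markov \cite{Markov}, this problem is $\Sigma^0_1$-complete under many-one reductions.

For binary terms $\cT$ and $\cS$, define
\[
\cT\comp\cS:=p\,\exists\, I\,p\,J(\cT,\cS),\qquad\quad
\cT\sqsubseteq\cS:=\neg\,\exists\, I\,(\cT\comp p\neg\cS).
\]
Unfolding the rules of Section \ref{secFO} gives
\begin{align*}
(\cT\comp\cS)[x,z]&=\exists y\,\bigl(pJ(\cT,\cS)\bigr)[z,x,y,y]=\exists y\,\bigl(\cT[x,y]\wedge\cS[y,z]\bigr),\\
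(\cT\sqsubseteq\cS)[\;]&=\neg\exists x\,(\cT\comp p\neg\cS)[x,x]=\neg\exists x\exists y\,\bigl(\cT[x,y]\wedge\neg\cS[x,y]\bigr).
\end{align*}
So the first term is the composition of $\cT$ and $\cS$, and the second is a nullary term stating that $\cT$ is included in $\cS$. Neither definition uses $e$ or $s$.

\begin{theorem}\label{undec}
Satisfiability is $\Pi^0_1$-complete for every subsystem of $\GRA$ that contains $\GRA(p,I,\neg,J,\exists)$.
\end{theorem}

\begin{proof}
The upper bound is inherited from $\FO$. For the lower bound, take an instance of the word problem and a binary symbol $R_a$ for each $a\in\Sigma$. For a nonempty word $u=a_1\cdots a_m$, let $\cT_u:=R_{a_1}\comp\cdots\comp R_{a_m}$. On nullary terms $J$ is conjunction, so the algebra contains a term $\mathcal{W}$ expressing
\[
\bigwedge_{i=1}^n\bigl((\cT_{u_i}\sqsubseteq\cT_{u_i'})\wedge(\cT_{u_i'}\sqsubseteq\cT_{u_i})\bigr)\ \wedge\ \neg(\cT_w\sqsubseteq\cT_{w'}).
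\]
We claim that $\mathcal{W}$ is satisfiable if and only if $w\not\sim w'$.

Suppose that $\mathcal{W}$ is true in $\fA$. Send each nonempty word $u$ to $\cT_u^{\fA}$ and the empty word to the identity relation. This is a monoid homomorphism. Its kernel is a congruence that contains every $(u_i,u_i')$ but not $(w,w')$. Hence $w\not\sim w'$.

Suppose that $w\not\sim w'$. Take the monoid $\Sigma^*/{\sim}$ as the domain, and interpret $R_a$ as the graph of right multiplication by the class of $a$. Then $\cT_u$ is the graph of right multiplication by the class of $u$. So $\cT_{u_i}$ and $\cT_{u_i'}$ have the same value, while the pair $(1,w/{\sim})$ lies in $\cT_w$ but not in $\cT_{w'}$. Thus $\mathcal{W}$ is true.
\end{proof}

Theorem \ref{main} now follows from Theorem \ref{FOthm}, Propositions \ref{noneg}--\ref{nojoin}, and Theorems \ref{noI} and \ref{undec}.

\section{Conclusion}

The two substantial cases of the classification each rest on one observation. Without $I$, every atom has distinct variables, and consistency can be read off from pairs of prefixes. With $p,I,\neg,J$ and $\exists$, one can state equations between compositions of binary relations. The case of $\GRA\setminus p$, left open in \cite{JK}, is not addressed by these arguments.

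\section{Appendix: An algebra for the guarded fragment}

The \textbf{guarded fragment} $\GF$ is built from atoms, including equalities, by $\neg$, $\wedge$ and quantifications $\exists\bar y\,(\alpha\wedge\psi)$, where the atom $\alpha$ contains all free variables of $\psi$. Its satisfiability problem is \textsc{2ExpTime}-complete \cite{Gradel}. To capture it, \cite{JK} uses two further operators:
\[
(\cT\setminus\cS)[\bar x]:=\cT[\bar x]\wedge\neg\cS[\bar x],\qquad
(\cT\sint\cS)[\bar x,\bar y]:=\cT[\bar x,\bar y]\wedge\cS[\bar y].
\]
If the arities differ, $\cT\setminus\cS$ has the value of $\cT$. If $\cS$ has the larger arity, $\cT\sint\cS$ means $\cS\sint\cT$. The proof in \cite{JK} develops a separate notion of term guard. We avoid it by keeping the guard inside the induction hypothesis; the other direction follows \cite{JK}.

\begin{theorem}[Jaakkola and Kuusisto]
The nullary terms of $\GRA(e,p,s,\setminus,\sint,\exists)$ and the sentences of $\GF$ translate into each other in polynomial time, preserving equivalence. Hence satisfiability for this algebra is \textsc{2ExpTime}-complete.
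\end{theorem}

\begin{proof}
\emph{From terms to formulas.} For $\bar x$ without repetitions, we rewrite $\cT[\bar x]$ as $\exists\bar y\,(\alpha\wedge\varphi)$, where $\varphi\in\GF$ and the atom $\alpha$ contains all of $\bar x$, $\bar y$ and the free variables of $\varphi$. For an atomic term, take $\bar y$ empty and $\alpha=\varphi=\cT[\bar x]$. The operators $p$ and $s$ only reorder $\bar x$, and $\exists$ moves a variable into $\bar y$. For $\cT\setminus\cS$ with equal arities, and for $\cT\sint\cS$ with $\cT$ of at least the arity of $\cS$, let $\chi$ be the formula obtained for $\cS$. Its free variables lie in $\bar x$. So in the formula for $\cT$ we may replace $\varphi$ by $\varphi\wedge\neg\chi$ and by $\varphi\wedge\chi$, respectively. Each subterm is translated at most once.

\emph{From formulas to terms.} On terms of arity at least two, $I\cT$ has the value of $\exists(\cT\sint e)$. So Lemma \ref{subst} is available, and its proof adds only polynomially many operators. Consequently we can express $\cT[\bar x]\wedge\cS[\bar z]$ whenever all variables of $\bar z$ occur in $\bar x$: remove repetitions, reorder $\bar x$ to end in $\bar z$, and apply $\sint$.

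Let $\alpha$ be an atom, or the true sentence given by the term $\exists\exists e$. Let $\bar x$ list its free variables once each, and let $\mathcal{G}[\bar x]$ express $\alpha$. For $\psi\in\GF$ with free variables in $\bar x$, we build a term $\psi^\alpha$ such that $\psi^\alpha[\bar x]$ expresses $\alpha\wedge\psi$. If $\psi$ is an atom, conjoin it with $\mathcal{G}$ as just described. Put $(\neg\psi)^\alpha:=\mathcal{G}\setminus\psi^\alpha$ and $(\psi\wedge\chi)^\alpha:=\psi^\alpha\sint\chi^\alpha$. For $\exists\bar y\,(\beta\wedge\chi)$, project the coordinates $\bar y$ out of $\chi^\beta$ and conjoin the result with $\mathcal{G}$. Each subformula is translated once. To translate a sentence, take $\alpha$ to be the true sentence.

Finally, a $k$-ary term $\cT$ is satisfiable exactly when the nullary term $\exists^k\cT$ is, so the complexity bound holds for terms of all arities.
\end{proof}

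\end{document}
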